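\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rc}{\mathrm{rc}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{nclaim}{Claim}
\newenvironment{claimproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Box$ (Claim)}}{\end{proof}}

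\begin{document}

\title{Free Products of Ordered Skew Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two ordered skew fields have a common ordered extension, and that they can be amalgamated over any common central ordered subfield. Their orderings extend to Cohn's field coproduct over a proper central subfield exactly when that subfield is relatively algebraically closed in both. The main step describes the coproduct over a spherically complete base, as a valued skew field, in terms of the amalgamated product of the value groups. As an application, every countable ordered skew field embeds in an ordered skew field with two generators.
\end{abstract}
\maketitle

\section{Introduction}

Vinogradov proved in 1949 that the orderings of two ordered groups extend to their free product \cite{V}; products with amalgamation were later studied by Bergman \cite{B}. The free product of skew fields, or field coproduct, was constructed by Cohn \cite{C1}, and shows in particular that two skew fields of the same characteristic have a common extension. Some coproducts are known to be orderable. Lewin's embedding of free fields in Mal'cev--Neumann series \cite{Lw} orders the free fields over an ordered commutative field, and R\'ev\'esz \cite{R} gave a matrix criterion for orderability and applied it to free fields (see also \cite[Chapter 9]{C2}). To our knowledge, the analogue of Vinogradov's theorem for skew fields has remained open, as has the weaker question whether two ordered skew fields have any common ordered extension. Expansion in real series does not reduce these questions to groups: the real Weyl skew field is orderable, but $xy-yx=1$ has no solution in a series field $\bR((G))$, where $xy$ and $yx$ have the same constant term. In this paper we answer both questions. The results are listed here, and the terms used are explained below.

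\begin{enumerate}[1)]
\item Over a spherically complete base with the same residue field as the factors, each compatible ordering of the amalgamated product of the value groups comes from a unique valuation on the field coproduct (Theorems~\ref{existence} and~\ref{isomorphism}), and likewise for orderings (Corollary~\ref{ordered}).
\item Any two ordered skew fields have a common ordered extension (Theorem~\ref{jep}), and every countable ordered skew field embeds in one with two generators (Theorem~\ref{twogen}).
\item Ordered skew fields can be amalgamated over any central subfield (Theorem~\ref{amalgamation}), though not over every skew subfield (Example~\ref{failure}).
\item The orderings of two skew fields extend to their field coproduct over a proper central subfield $C$ if and only if $C$ is relatively algebraically closed in both (Theorem~\ref{main}).
\end{enumerate}

Ordered groups are written multiplicatively and need not be abelian; their orderings are total and invariant on both sides. A \emph{valuation} on a skew field $K$ is a surjection $v\colon K\to\Gamma_K\cup\{0\}$, where $\Gamma_K$ is an ordered group and $0<\Gamma_K$, which vanishes only at $0$ and satisfies
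\[
v(ab)=v(a)v(b),\qquad v(a+b)\le\max\{v(a),v(b)\}.
\]
Thus large elements have large values. We put $\cO_K=\{v\le1\}$ and $\m_K=\{v<1\}$, and write $\res\colon\cO_K\to k_K=\cO_K/\m_K$ for the residue map. A subring of $K$ is the ring of a valuation precisely when it is invariant under conjugation and contains $a$ or $a^{-1}$ for each $a\ne0$. The group of leading terms is $\RV_K=K^\times/(1+\m_K)$, with natural map $\rv$, and we set $\rv(0)=0$. It has $k_K^\times$ as a normal subgroup with quotient $\Gamma_K$. An extension is \emph{immediate} if it does not enlarge $\RV_K$. The completion of a valued skew field is an immediate extension. Polynomial variables are always central.

An ordered skew field carries its \emph{natural valuation}, whose ring is the convex hull of $\bZ$. The residue field is then a subfield of $\bR$, and $k_K^\times$ is central in $\RV_K$ because conjugation preserves the ordering. The sign of $a$ depends only on $\rv(a)$. Conversely, orderings can be specified on leading terms.

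\begin{lemma}\label{signs}
Let $N$ be a valued skew field with $k_N\subseteq\bR$, and let $s\colon\RV_N\to\{\pm1\}$ be a homomorphism extending the sign on $k_N^\times$. Then $s\circ\rv$ is the sign of an ordering of $N$ whose natural valuation is $v$.
\end{lemma}

\begin{proof}
If $x$ and $y$ have sign $1$ and $v(y)\le v(x)$, then $\res(yx^{-1})\ge0$, so $x+y=(1+yx^{-1})x$ has sign $1$. Hence we have an ordering. An element $x$ satisfies $n\pm x>0$ for some integer $n$ exactly when $v(x)\le1$.
\end{proof}

Distances in an ultrametric space may lie in any linearly ordered set. A \emph{ball} is a non-empty set $B$ such that $x,y\in B$ and $d(x,z)\le d(x,y)$ imply $z\in B$. The space is \emph{spherically complete} if every chain of balls has a common point. It suffices to test closed balls $\{z:d(x,z)\le d(x,y)\}$, as one lies between any two strictly nested balls. A finite product of spherically complete spaces, with the maximum distance, is spherically complete. If $X$ is a spherically complete subspace and $x$ is any point, then $X$ has a point nearest to $x$, since the sets $\{z\in X:d(x,z)\le d(x,y)\}$, for $y\in X$, form a chain of balls.

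We shall rely on the following published results.

\begin{fact}\label{fixedpoint}\cite{P2}
A map $\Phi$ from a non-empty spherically complete space to itself, with $d(\Phi x,\Phi y)<d(x,y)$ whenever $x\neq y$, has a fixed point.
\end{fact}

\begin{fact}\label{vinogradov}\cite{V}
The orderings of two ordered groups extend to an ordering of their free product.
\end{fact}

\begin{fact}\label{classical}\mbox{}
\begin{enumerate}[i)]
\item Every ordered skew field has an ordered extension with $\bR$ in its centre \cite{N1}.
\item If an ordered group $G$ acts on an ordered skew field $K$ by order-preserving automorphisms, then the Mal'cev--Neumann series form a skew field $K((G))$, ordered by the sign of the leading coefficient, in which the action is given by conjugation \cite{N1}.
\item An ordering of an Ore domain extends uniquely to its skew field of fractions \cite[Chapter VI]{F}.
\item An element of an ordered skew field which is algebraic over the centre is central \cite{A}.
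\end{enumerate}
\end{fact}

\begin{fact}\label{cohn}\cite[Chapters 4 and 5]{C2}
Let $C$ be a common skew subfield of $K$ and $L$. The ring coproduct $R=K*_CL$ embeds in a universal skew field of fractions $K\circ_CL$, the \emph{field coproduct}, which it generates as a skew field. A homomorphism from $R$ to a skew field $D$ extends to $K\circ_CL$ provided that every square matrix over $R$ which is invertible over $K\circ_CL$ becomes invertible over $D$. If $a\in K\setminus C$ and $b\in L\setminus C$, then $ab\ne ba$ in $R$.
\end{fact}

When we say that a skew field contains $K$ and $L$, the two embeddings are understood to agree on $C$. We shall recognize the field coproduct by counting dimensions.

\begin{definition}\label{delta}
For a finite-dimensional $C$-subspace $X$ of a left $R$-module, put
\[
\delta(X)=\dim_KKX+\dim_LLX-\dim_CX.
\]
An $n\times n$ matrix $A=\binom PQ$ is \emph{split} if the block $P$ has entries in $K$ and the block $Q$ has entries in $L$. If $Y$ is a right $C$-subspace of $C^n$, and the columns of $T$ form a basis of $Y$, put
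\[
\rho_A(Y)=\rk PT+\rk QT-\dim_CY.
\]
\end{definition}

The function $\delta$ is a predimension of the kind introduced in \cite{Hr}. Split matrices are a noncommutative form of the layered mixed matrices of \cite{M}, and the reduction to them in the next proof is Higman's linearization trick.

\begin{proposition}\label{recognition}
Let $D$ be a skew field containing $K$ and $L$ and generated by them. Each of the following statements implies the next.
\begin{enumerate}[i)]
\item $\delta(X)\ge1$ for every non-zero finite-dimensional left $C$-subspace $X$ of $D$;
\item every split matrix $A$ with $\rho_A\ge0$ is invertible over $D$;
\item $D$ is isomorphic to $K\circ_CL$ over $K$ and $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume i), and suppose that $A$ is split and $Ax=0$ with $0\neq x\in D^n$. Let $X$ be the left $C$-span of the entries of $x$, and let the column $y\in D^m$ list a basis of $X$. Then $x=Ty$ for a matrix $T$ over $C$ of rank $m$. The rows of $PT$ are $K$-linear relations among the entries of $y$, so $\rk PT\le m-\dim_KKX$. Similarly $\rk QT\le m-\dim_LLX$. The column space $Y$ of $T$ therefore has $\rho_A(Y)\le-\delta(X)<0$. This proves ii).

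Assume ii), and let $B$ be a square matrix over $R$ which is invertible over $K\circ_CL$. Write its entries as sums of products of elements of $K\cup L$. For each term $a_r\cdots a_1x_j$ in the system $Bx=0$, introduce new unknowns $z_1,\dots,z_r$ with equations $z_1=a_1x_j$ and $z_{i+1}=a_{i+1}z_i$, and replace the term by $z_r$. After reordering the equations, the new system has a split matrix $A$. Over any skew field containing $K$ and $L$, the matrix $A$ is invertible if and only if $B$ is. If $T$ is a matrix over $C$ with $m$ independent columns, then $AT$ has rank $m$ over $K\circ_CL$, so $\rk PT+\rk QT\ge m$. Thus $\rho_A\ge0$, and so $A$ and $B$ are invertible over $D$. Fact~\ref{cohn} now gives iii).
\end{proof}

\section{Extension and isomorphism theorems}

Throughout this section $K$ and $L$ are valued skew fields with a common valued skew subfield $C$, not necessarily central, and $R=K*_CL$. We assume that $C$ is spherically complete and that $k_K=k_L=k_C=:k$. Put
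\[
G=\Gamma_K*_{\Gamma_C}\Gamma_L,\qquad H=\RV_K*_{\RV_C}\RV_L .
\]
We assume given an ordering of $G$ which extends those of $\Gamma_K$ and $\Gamma_L$. The subgroup $k^\times$ is normal in $H$ with quotient $G$, and we write $h\mapsto\bar h$ for the quotient map, with $\bar0=0$.

The plan is to construct an $R$-module with leading terms in $H$, and then to find a submodule on which a multiplication can be defined.

\begin{definition}\label{Hspace}
Let $F$ be one of $C$, $K$, $L$. An \emph{$H$-space over $F$} is a left $F$-vector space $V$ with a surjection $\rv\colon V\to H\cup\{0\}$ such that, writing $v(x)=\overline{\rv(x)}$,
\begin{enumerate}[i)]
\item $\rv(x)=0$ only for $x=0$, and $\rv(ax)=\rv(a)\rv(x)$ for $a\in F$;
\item $v(x+y)\le\max\{v(x),v(y)\}$;
\item for non-zero $x$ and $y$, $\rv(x)=\rv(y)$ if and only if $v(x-y)<v(x)$.
\end{enumerate}
\end{definition}

We give $V$ the distance $v(x-y)$. Two consequences of the definition will be used without comment. If $v(y)<v(x)$, then $\rv(x+y)=\rv(x)$. If $v(y)\in\Gamma_Cv(x)$, then $\rv(y)=\rv(cx)$ for some $c\in C$, because $k^\times\subseteq\RV_C$.

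\begin{lemma}\label{module}
There is a left $R$-module $V$ with a map $\rv$ which makes it a spherically complete $H$-space over both $K$ and $L$.
\end{lemma}

\begin{proof}
Let $F$ be $K$ or $L$, and let $(h_j)$ represent the cosets $\RV_Fh$ in $H$. The cosets $\Gamma_F\bar h_j$ are then distinct. So $V_0=\bigoplus_jFu_j$ becomes an $H$-space over $F$ if we give a non-zero $\sum a_iu_i$ the leading term $\rv(a_j)h_j$, where $j$ maximizes $v(a_j)\bar h_j$. Regard $(V_0,H\cup\{0\})$ as a two-sorted structure, with the vector space operations, $\rv$, the multiplication of $H$ and the relation $\bar h\le\bar h'$. Let $V^*$ be the vector sort of an $(|H|+|F|+\aleph_0)^+$-saturated elementary extension. Let $V_F$ be maximal among the $F$-subspaces of $V^*$ which contain $V_0$ and on which $\rv$ takes values in $H\cup\{0\}$. It is an $H$-space over $F$.

Suppose that a chain of closed balls of $V_F$, with centres $b_i$ and radii $\gamma_i$, has empty intersection. The chain has at most $|G|$ members, so some $x\in V^*$ satisfies $v(x-b_i)\le\gamma_i$ for all $i$. For each $y\in V_F$ there is $i$ with $v(b_i-y)>\gamma_i$, and then $\rv(x-y)=\rv(b_i-y)\in H$. Thus $V_F+Fx$ contradicts maximality. Hence $V_F$ is spherically complete.

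It remains to identify $V_K$ and $V_L$ as $H$-spaces over $C$. This is the usual uniqueness argument for maximal valued vector spaces (compare \cite{G}). Let $\varphi\colon W\to W'$ be a maximal $\rv$-preserving isomorphism between $C$-subspaces of $V_K$ and $V_L$. Suppose that $h\in H\setminus\rv(W)$, and take $x\in V_K$ and $x'\in V_L$ with leading term $h$. As $\Gamma_C\bar h$ is disjoint from $v(W)$, we can extend $\varphi$ by $x\mapsto x'$. So $\rv(W)=H\cup\{0\}$.

Now suppose that $x\in V_K\setminus W$. The balls $\{z\in V_L:v(z-\varphi y)\le v(x-y)\}$, for $y\in W$, form a chain; let $x'$ be a common point. Given $y\in W$, choose $w\in W$ with $\rv(w)=\rv(x-y)$. Then
\[
v(x'-\varphi y-\varphi w)\le v(x-y-w)<v(w),
\]
so $\rv(x'-\varphi y)=\rv(x-y)$. Again $\varphi$ extends by $x\mapsto x'$. Therefore $W=V_K$, and by symmetry $W'=V_L$.
\end{proof}

Fix such a module $V$. Recall that the Bass--Serre graph of $G$ is a tree \cite[I.4]{S}. Its edges are the cosets $\Gamma_Cg$, and the edge $\Gamma_Cg$ joins the \emph{$K$-vertex} $\Gamma_Kg$ to the \emph{$L$-vertex} $\Gamma_Lg$. For a $C$-subspace $X$ of $V$, put
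\[
E(X)=\{\Gamma_Cv(x):0\neq x\in X\},
\]
and let $T(X)$ be the forest consisting of these edges and their endpoints. We call a finite-dimensional $X$ \emph{tight} if $\delta(X)=1$. The first part of the next lemma is the familiar existence of separated bases over a maximal field, as used in \cite[Chapter 12]{HHM} and \cite[Section 2]{EHM}.

\begin{lemma}\label{tight}
Let $X$ and $Y$ be non-zero finite-dimensional $C$-subspaces of $V$.
\begin{enumerate}[i)]
\item Any family $(x_e)_{e\in E(X)}$ in $X$ with $v(x_e)\in e$ is a basis of $X$.
\item $\delta(X)\ge1$. If $X$ is tight, then $T(X)$ is a tree, and for $F\in\{K,L\}$ any family $(x_w)$ in $X$ with $v(x_w)\in w$, indexed by the $F$-vertices of $T(X)$, is an $F$-basis of $FX$.
\item If $X$ and $Y$ are tight and $X\cap Y\ne0$, then $X+Y$ is tight.
\item If $0\ne x\in V$ and $a\in K\cup L$, then $Cx+Cax$ is tight.
\end{enumerate}
\end{lemma}

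\begin{proof}
i) The non-zero terms of a sum $\sum c_ex_e$ have distinct values, so its value is the largest of them. Hence the $x_e$ are independent, and their span $X'$ is a finite product of spherically complete spaces. Suppose that $x\in X\setminus X'$, and let $y\in X'$ be nearest to $x$. Then $\rv(x-y)=\rv(cx_e)$ for some $c$ and $e$, and $y+cx_e$ is nearer to $x$, a contradiction.

ii) A family $(x_w)$ as described is $F$-independent, for the same reason. So $\delta(X)$ is at least the number of vertices of $T(X)$ minus the number of edges, which is the number of components. Both assertions follow.

iii) We have $F(X+Y)=FX+FY$ and $F(X\cap Y)\subseteq FX\cap FY$. Hence $\delta(X+Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y)=2$, and ii) applies.

iv) If, say, $a\in K$ and $X=Cx+Cax$, then $\dim_KKX=1$ and $\dim_LLX\le\dim_CX$.
\end{proof}

A \emph{morphism} from a $C$-subspace $X\subseteq V$ to an $R$-module is a map which extends to a $K$-linear map on $KX$, and also to an $L$-linear map on $LX$. Restrictions of morphisms are morphisms. An injective morphism into $V$ cannot increase $\delta$, so it takes tight spaces to tight spaces. A valued skew field $N$ containing $K$ and $L$ as valued skew subfields will be called \emph{free} if the natural map $G\to\Gamma_N$ is an embedding of ordered groups. In that case $H$ embeds in $\RV_N$.

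The key point is that a tight space can be moved, in exactly one way, so that a given non-zero vector goes to a prescribed place.

\begin{proposition}\label{transport}
Let $W$ be either $V$ or a free valued skew field $N$. Let $X\subseteq V$ be tight, $0\ne x\in X$ and $y\in W$. There is a unique morphism $f\colon X\to W$ with $f(x)=y$, and it satisfies
\begin{equation}\label{leading}
\rv(f(x'))=\rv(x')\rv(x)^{-1}\rv(y)\qquad\text{for all }x'\in X.
\end{equation}
\end{proposition}

\begin{proof}
Put $E=E(X)$ and $e_0=\Gamma_Cv(x)$, and choose a basis $(x_e)_{e\in E}$ as in Lemma~\ref{tight} with $x_{e_0}=x$. For a vertex $w$ of the tree $T(X)$, let $e(w)$ be the edge at $w$ nearest to $e_0$ (so $e(w)=e_0$ at both ends of $e_0$). For $F\in\{K,L\}$, let $E_F$ be the set of edges $e(w)$ with $w$ an $F$-vertex. Then $(x_e)_{e\in E_F}$ is an $F$-basis of $FX$.

An edge $e\ne e_0$ has exactly one endpoint $w$ with $e(w)\ne e$. Put $e^-=e(w)$, which is nearer to $e_0$ than $e$ is, and let $F_e\in\{K,L\}$ be the type of $w$. Thus $E\setminus E_F=\{e\neq e_0:F_e=F\}$. For each $e\ne e_0$ write
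\begin{equation}\label{system}
x_e=\sum_{e'\in E_{F_e}}a_{ee'}x_{e'},\qquad a_{ee'}\in F_e.
\end{equation}
A $C$-linear map $x_e\mapsto z_e$ is a morphism if and only if $(z_e)$ satisfies these same equations. The non-zero terms on the right of \eqref{system} have values in distinct cosets of $\Gamma_{F_e}$, and only the term with $e'=e^-$ can have its value in the coset of $v(x_e)$. Hence
\begin{equation}\label{dominant}
\rv(a_{ee^-}x_{e^-})=\rv(x_e),\qquad v(a_{ee'}x_{e'})<v(x_e)\quad\text{for }e'\ne e^-.
\end{equation}

Let $S=\{z\in W^E:z_{e_0}=y\}$, with distance
\[
d(z,z')=\max_{e}\,v(x_e)^{-1}v(z_e-z'_e).
\]
Define $\Phi\colon S\to S$ by recursion outwards from $e_0$, setting $\Phi(z)_{e_0}=y$ and
\[
\Phi(z)_e=a_{ee^-}\Phi(z)_{e^-}+\sum_{e'\ne e^-}a_{ee'}z_{e'} .
\]
The fixed points of $\Phi$ are exactly the solutions of \eqref{system} in $S$.

Suppose that $\gamma=d(z,z')\ne0$. We show by induction that $v(\Phi(z)_e-\Phi(z')_e)<v(x_e)\gamma$. This is clear for $e_0$. For $e\neq e_0$, the first term of the difference has value less than $v(a_{ee^-})v(x_{e^-})\gamma=v(x_e)\gamma$. Each other term has value at most $v(a_{ee'})v(x_{e'})\gamma$, which is less than $v(x_e)\gamma$ by \eqref{dominant}. Therefore $d(\Phi z,\Phi z')<d(z,z')$, and $\Phi$ has at most one fixed point. If $W=V$, it has one by Fact~\ref{fixedpoint}. If $W=N$, then $z\mapsto z-\Phi(z)$ is an injective affine map from $S$ to $\{z\in N^E:z_{e_0}=0\}$, with scalars acting on the right. These spaces have the same finite dimension, so the map takes the value $0$. In both cases we obtain a unique fixed point $p$, and so a unique morphism $f$.

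If $y=0$, then $f=0$ and \eqref{leading} holds. Otherwise put $h=\rv(x)^{-1}\rv(y)$ and
\[
B=\{z\in S:\rv(z_e)=\rv(x_e)h\text{ for all }e\}.
\]
This set is non-empty, and for $z\in B$ it equals $\{z'\in S:d(z,z')<\bar h\}$. By \eqref{dominant} and induction, $\Phi(B)\subseteq B$. Take $z\in B$. If $p\ne z$, then $d(p,\Phi z)<d(p,z)$, so $d(p,z)=d(\Phi z,z)<\bar h$. Hence $p\in B$, which is \eqref{leading} for the vectors $x_e$. Right multiplication by $\bar h$ preserves the ordering of values, so the terms of largest value in $\sum c_ex_e$ and $\sum c_ef(x_e)$ have the same index. This gives \eqref{leading} in general.
\end{proof}

We can now construct the valuation on the coproduct.

\begin{theorem}\label{existence}
The skew field $U=K\circ_CL$ has a valuation extending those of $K$ and $L$, with $\Gamma_U=G$ as an ordered group, $k_U=k$ and $\RV_U=H$. Moreover, $U$ satisfies the conditions of Proposition~\ref{recognition}.
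\end{theorem}

\begin{proof}
Fix $u\in V$ with $\rv(u)=1$, and let $M$ be the union of the tight subspaces containing $u$. By Lemma~\ref{tight}~iii) the union is directed, and $M$ contains every tight space which has a non-zero element in $M$. By Lemma~\ref{tight}~iv), $M$ contains $u$ and is an $R$-submodule of $V$.

\begin{claim}
Let $W$ be as in Proposition~\ref{transport}, $0\ne x\in M$ and $y\in W$. There is a unique $R$-linear map $f\colon M\to W$ with $f(x)=y$, and it satisfies \eqref{leading} on $M$. If $W=V$ and $y\in M$, then $f(M)\subseteq M$.
\end{claim}

\begin{claimproof}
The module $M$ is the directed union of the tight spaces $X$ containing $u$ and $x$. The morphisms given on these by Proposition~\ref{transport} are compatible, by uniqueness. Their union $f$ is $R$-linear, since for $x'\in M$ and $a\in K\cup L$ some such $X$ contains both $x'$ and $ax'$. It is unique because an $R$-linear map restricts to a morphism on each $X$. If $0\ne y\in M$, then $f$ is injective by \eqref{leading}, so $f(X)$ is tight; as it contains $y$, it lies in $M$.
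\end{claimproof}

For $y\in M$, let $f_y$ be the endomorphism of $M$ with $f_y(u)=y$, and define $x\cdot y=f_y(x)$. Uniqueness gives
\[
f_u=\mathrm{id},\qquad f_{y+z}=f_y+f_z,\qquad f_z\circ f_y=f_{y\cdot z},
\]
so $M$ is an associative ring with identity $u$. Given $x\ne0$, take the endomorphism $f$ with $f(x)=u$. Then $f=f_y$ for $y=f(u)$, and $x\cdot y=u$. Thus $M$ is a skew field. For $a\in K\cup L$ we have $(au)\cdot y=ay$. So $a\mapsto au$ embeds $K$ and $L$ in $M$, and the module structure is left multiplication.

By \eqref{leading}, $\rv(x\cdot y)=\rv(x)\rv(y)$. Hence $v$ is a valuation on $M$ extending those of $K$ and $L$, and by Definition~\ref{Hspace}~iii) the kernel of $\rv\colon M^\times\to H$ is $1+\m_M$. Let $U$ be the skew subfield generated by $K$ and $L$. As $\RV_K$ and $\RV_L$ generate $H$, we have $\RV_U=H$, and so $\Gamma_U=G$ and $k_U=k$. By Lemma~\ref{tight}~ii), $U$ satisfies condition i) of Proposition~\ref{recognition}. It is therefore the field coproduct.
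\end{proof}

\begin{theorem}\label{isomorphism}
Let $N$ be a free valued skew field. Then the skew subfield of $N$ generated by $K$ and $L$ is isomorphic over $K$ and $L$, as a valued skew field, to the coproduct $U$ of Theorem~\ref{existence}.
\end{theorem}

\begin{proof}
Keep the notation of the last proof. The claim gives an $R$-linear map $\varphi\colon M\to N$ with $\varphi(u)=1$, and it preserves $\rv$. For $y\in M$, the maps $x\mapsto\varphi(x\cdot y)$ and $x\mapsto\varphi(x)\varphi(y)$ are $R$-linear and agree at $u$, so they are equal. Hence $\varphi$ is an embedding of valued skew fields over $K$ and $L$, and we restrict it to $U$.
\end{proof}

\begin{example}
Let $k$ be a trivially valued commutative field, let $G$ be an ordered free group on $x,y$, and take $C=k$, $K=k(x)$, $L=k(y)$ and $N=k((G))$. Theorem~\ref{isomorphism} then says that $x$ and $y$ generate a free field. This case is Lewin's theorem \cite{Lw}, which he derived from the uniqueness theorem of Hughes \cite{Hu} for group rings.
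\end{example}

Next we pass from valuations to orderings. The argument that signs are preserved is the one used for composita of commutative fields in \cite[Theorem 2.5]{EHM}.

\begin{corollary}\label{ordered}
Suppose in addition that $K$ and $L$ are ordered, that their orderings agree on $C$, and that the valuations are the natural ones. Then $K\circ_CL$ has a unique ordering which extends those of $K$ and $L$ and has the ordered group $G$ as its natural value group. If order embeddings of $K$ and $L$ in an ordered skew field $N$ agree on $C$ and induce an order embedding $G\to\Gamma_N$, then they extend to an order embedding of $K\circ_CL$.
\end{corollary}

\begin{proof}
The signs on $\RV_K$ and $\RV_L$ agree on $\RV_C$, so they define a homomorphism $H\to\{\pm1\}$. Theorem~\ref{existence} and Lemma~\ref{signs} give the ordering. Theorem~\ref{isomorphism} gives a valued embedding in $N$. It preserves signs, because the sign is a homomorphism on leading terms and $H$ is generated by $\RV_K$ and $\RV_L$. Uniqueness follows on taking for $N$ the coproduct with a second such ordering.
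\end{proof}

\section{Joint embedding and finite generation}

The natural valuation is trivial on $\bR$, so $\bR$ is spherically complete. It is also the residue field of every ordered skew field containing it. Corollary~\ref{ordered} therefore applies with $C=\bR$, and in this case $G$ is an ordinary free product.

\begin{theorem}\label{jep}
Any two ordered skew fields have a common ordered extension.
\end{theorem}

\begin{proof}
By Fact~\ref{classical}~i) we may assume that both $K$ and $L$ contain $\bR$. Order $\Gamma_K*\Gamma_L$ by Fact~\ref{vinogradov}, and then order $K\circ_\bR L$ by Corollary~\ref{ordered}.
\end{proof}

The embedding property in Corollary~\ref{ordered} also supplies automorphisms. We use them to prove the counterpart of the two-generator theorems for ordered groups \cite{N2} and for skew fields \cite[Chapter 5]{C2}.

\begin{theorem}\label{twogen}
Every countable ordered skew field has an ordered extension which is generated, as a skew field, by two elements.
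\end{theorem}

\begin{proof}
Let $K_0=\{a_i:i\in\bZ\}$ be the given skew field, and let $K\supseteq K_0$ be ordered with $\bR$ in its centre. Order the group $(\Gamma_K\times\langle c\rangle)*\langle g\rangle$, where $c$ and $g$ have infinite order, first by the exponent sum of $g$ and then by an ordering from Fact~\ref{vinogradov} extending that of $\Gamma_K$. Put $g_i=c^igc^{-i}$. The subgroup $G_0$ generated by $\Gamma_K$ and the $g_i$ is the free product of $\Gamma_K$ and the groups $\langle g_i\rangle$. We have $g_i>\Gamma_K$, and the shift $g_i\mapsto g_{i+1}$, fixing $\Gamma_K$, preserves the ordering of $G_0$.

Enumerate $\bZ$ as $i_0,i_1,\dots$. Put $N_0=K$ and $N_{n+1}=N_n\circ_\bR\bR(x_{i_n})$, where $x_{i_n}>\bR$. Identify $v(x_i)$ with $g_i$, and order $N_{n+1}$ by Corollary~\ref{ordered}, using the ordering inherited from $G_0$. The union $N$ has value group $G_0$, and $\bR$ is central in it.

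Let $\psi$ be the identity or the shift of $G_0$, and let $y_i\in N$ be positive with $v(y_i)=\psi(g_i)$. Then $x_i\mapsto y_i$ defines an order embedding of $\bR(x_i)$. By induction and Corollary~\ref{ordered}, these embeddings and the identity of $K$ extend to order embeddings $N_n\to N$ which induce $\psi$ on values. In this way we obtain order-preserving endomorphisms $\sigma$ and $\tau$ of $N$ over $K$ with
\[
\sigma(x_i)=x_{i+1},\qquad\tau(x_i)=x_i+a_i .
\]
Their images contain $K$ and every $x_i$, so they are automorphisms. Let an ordered free group on $s,t$ act through $\sigma,\tau$, and form the series field of Fact~\ref{classical}~ii). There $x_i=s^ix_0s^{-i}$ and $a_i=tx_it^{-1}-x_i$. So the ordered skew field $D$ generated by $x_0$, $s$ and $t$ contains $K_0$.

Finally, order $D[z]$ by leading coefficients, and extend the ordering to $D(z)$. The automorphism $z\mapsto z+1$ over $D$ preserves the ordering, so in some ordered extension it is conjugation by an element $\theta$. Put $\xi=x_0+sz+tz^2+z^4$. The skew field generated by $\theta$ and $\xi$ is closed under the difference operator $\eta\mapsto\theta\eta\theta^{-1}-\eta$. The third difference of $\xi$ is $24z+36$, so this skew field contains $z$ and $x_0+sz+tz^2$. Taking differences again, we find in it $t$, $s$ and $x_0$ in turn.
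\end{proof}

Some restriction on the base is needed in any amalgamation theorem, as it is for ordered groups.

\begin{example}\label{failure}
Order $A=\bigoplus_{i\in\bZ}\bQ e_i$ lexicographically. The automorphisms $b\colon e_i\mapsto e_{i+1}$ and $c\colon e_i\mapsto2^{(-1)^i}e_{i+1}$ preserve the ordering and have the same square. So the lexicographically ordered groups $G_1=A\rtimes\langle b\rangle$ and $G_2=A\rtimes\langle c\rangle$ share the ordered subgroup $G_0=A\rtimes\langle b^2\rangle$. In an ordered amalgam of $\bR((G_1))$ and $\bR((G_2))$ over $\bR((G_0))$, the positive elements $b$ and $c$ would have equal squares and so be equal. But they act differently on $A$.
\end{example}

\section{Coproducts over a central subfield}

We now consider an arbitrary central base. To apply Corollary~\ref{ordered} we must enlarge it, inside the centres, to a spherically complete field, and we must order the resulting amalgam of value groups. Afterwards we descend to the original base.

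\subsection{Real closed centres}

Call an extension $K\subseteq K'$ \emph{central} if the centre of $K$ is contained in that of $K'$. In this subsection we show that the centre can be made real closed by a central ordered extension. The adjunction of central elements to ordered skew fields goes back to Neumann \cite{N1}; see also Jaeger \cite{J} and, for the use of completions, Leung \cite{Le}. We have no reference for the statement in the form needed here, so we prove it.

\begin{lemma}\label{hensel}
Let $K$ be a valued skew field, and let $f\in\cO_K[t]$ be monic with central coefficients, $f(0)\in\m_K$ and $f'(0)\notin\m_K$. Then $K$ has an immediate extension $K[\alpha]$ in which $\alpha$ is central, $v(\alpha)<1$ and $f(\alpha)=0$.
\end{lemma}

\begin{proof}
For a normal convex subgroup $\Delta$ of $\Gamma=\Gamma_K$, let $\cO_\Delta$ and $K_\Delta$ be the ring and the residue skew field of the coarsened valuation with group $\Gamma/\Delta$. Then $K_\Delta$ is valued with group $\Delta$, and $K^\times$ acts by conjugation on $K_\Delta$ and on its completion. ``Invariant'' will refer to this action, extended to polynomials by fixing $t$. Let $f_\Delta$ be the image of $f$ in $K_\Delta[t]$.

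If $E$ is some $K_\Delta$ or its completion, call a monic $g\in E[t]$ \emph{admissible} if its coefficients are central and invariant, and $E[t]/(g)$ is a skew field which is an immediate extension of $E$ for a valuation with invariant ring and with $v(t)<1$. We need an admissible divisor of $f$ over $K=K_\Gamma$.

For $\Delta=\{1\}$, the polynomial $t$ is an admissible divisor of $f_\Delta$. Choose $\Delta$ and an admissible divisor $g_0$ of $f_\Delta$ with degree $d$ as large as possible. Write $f_\Delta=h_0g_0$; then $h_0$ is central and invariant. In $K_\Delta[t]/(g_0)$ we have $g_0'h_0=f_\Delta'\ne0$, since $v(t)<1$ and $f'(0)$ is a unit. So $h_0$ is non-zero in this skew field, and $g_0$ and $h_0$ are coprime over the centre of $K_\Delta$. We write $w$ for the coarsening by $\Delta$, and give a polynomial the largest $w$-value of its coefficients.

\begin{nclaim}\label{lift}
Let $E$ be $K$, or the completion of $K_{\Delta'}$ for a normal convex subgroup $\Delta'\supsetneq\Delta$. Let $\cO_w$ be the ring of $w$ on $E$, whose residue skew field is $K_\Delta$. Then every monic invariant $g\in\cO_w[t]$ reducing to $g_0$ is admissible.
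\end{nclaim}

\begin{claimproof}
The coefficients of $g$ commute with a dense subset of $E$, so they are central. Define $w$ on $E'=E[t]/(g)$ using representatives of degree less than $d$. The elements of value at most $1$ form the ring $\cO'=\cO_w[t]/(g)$, and those of value less than $1$ form the kernel of the reduction map $\pi\colon\cO'\to K_\Delta[t]/(g_0)$. So the elements of value $1$ are closed under multiplication, and also under conjugation by $E^\times$. Every non-zero element is $au$ with $a\in E^\times$ and $w(u)=1$. Hence $w$ is multiplicative. Thus $E'$ is a domain of finite dimension over $E$, so a skew field, and $w$ is a valuation on it with the same value group as on $E$.

Let $\cO''$ be the preimage under $\pi$ of the valuation ring of $K_\Delta[t]/(g_0)$. It contains $x$ or $x^{-1}$ for each non-zero $x\in E'$. It is invariant under $K^\times$ and under conjugation by units of $\cO'$. By density, each element of $E^\times$ acts on $K_\Delta$ as some element of $K^\times$ does. So $\cO''$ is invariant under all inner automorphisms of $E'$, and defines a valuation extending that of $E$, with $v(t)<1$. The extension is immediate because $K_\Delta[t]/(g_0)$ is immediate over $K_\Delta$.
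\end{claimproof}

By a \emph{lift} we mean a monic $g\in\cO_\Delta[t]$ reducing to $g_0$. For a lift $g$, write $f=hg+r$ with $\deg r<d$, and put $\varepsilon(g)=w(r)$. Then $h$ reduces to $h_0$ and $\varepsilon(g)<1$. Conjugates of lifts by elements of $K^\times$ are lifts.

\begin{nclaim}\label{newton}
If $g$ and $\tilde g$ are lifts, with quotients $h$ and $\tilde h$, then
\begin{equation}\label{cauchy}
\max\{w(g-\tilde g),w(h-\tilde h)\}\le\max\{\varepsilon(g),\varepsilon(\tilde g)\}.
\end{equation}
For each lift $g$ there is a lift $\tilde g$ with $\varepsilon(\tilde g)\le\varepsilon(g)^2$.
\end{nclaim}

\begin{claimproof}
Suppose that the left side of \eqref{cauchy} is $w(a)$ with $a\ne0$, and put $p=a^{-1}(h-\tilde h)$ and $q=a^{-1}(g-\tilde g)$. Then
\[
p\tilde g+(a^{-1}ha)q=a^{-1}(\tilde r-r).
\]
The left side reduces to $\bar pg_0+h_0\bar q$, where $\bar p$ and $\bar q$ are not both zero and $\deg\bar q<d$. This is non-zero, because $h_0$ is invertible modulo $g_0$. Hence $w(\tilde r-r)=w(a)$, which proves \eqref{cauchy}.

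For the second assertion we may suppose that $\varepsilon(g)=w(a)$ with $a\ne0$. Let $I$ be the two-sided ideal $a\cO_\Delta$. If $b$ is $a$ or a unit of $\cO_\Delta$, then $\varepsilon(b^{-1}gb)=w(a)$. So by \eqref{cauchy}, conjugation by $b$ fixes $g$ and $h$ modulo $I$. The units generate $\cO_\Delta$ additively, so the images of $g$ and $h$ have coefficients in the centre of the local ring $\cO_\Delta/I$. Their resultant is a unit, as $g_0$ and $h_0$ are coprime. Hence there are $p,q\in\cO_\Delta[t]$ with $\deg q<d$ and $pg+hq\equiv a^{-1}r$ modulo $I$. Then
\[
(h+ap)(g+aq)=hg+a\bigl(pg+(a^{-1}ha)q\bigr)+apaq\equiv f\pmod{aI}.
\]
So $\tilde g=g+aq$ is a lift with $\varepsilon(\tilde g)\le w(a)^2$.
\end{claimproof}

If $\varepsilon(g)=0$ for some lift $g$, then $g$ is invariant by \eqref{cauchy}. It is an admissible divisor of $f$ by Claim~\ref{lift}, and we are done.

Suppose that there is no such lift. The values $\varepsilon(g)$ are permuted by conjugation, so the convex subgroup $\Delta'/\Delta$ which they generate is normal. It is non-trivial, and by Claim~\ref{newton} these values are coinitial in it. Let $E$ be the completion of $K_{\Delta'}$. By \eqref{cauchy}, as $\varepsilon(g)$ decreases the images of the lifts converge to a monic $\hat g\in E[t]$. This polynomial is invariant, reduces to $g_0$ and divides $f_{\Delta'}$. By Claim~\ref{lift} it is admissible.

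The image of $K_{\Delta'}[t]$ in $E[t]/(\hat g)$ is a finite-dimensional domain, so a skew field, and it is immediate over $K_{\Delta'}$. The monic generator $g_1$ of the kernel is therefore an admissible divisor of $f_{\Delta'}$. It is a multiple of $\hat g$, so $g_1=\hat g$ by the maximality of $d$. Thus $\hat g$ is the image of a lift $g$. The remainder of this lift vanishes in $K_{\Delta'}[t]$, so $\varepsilon(g)$ lies below $\Delta'/\Delta$. This contradicts the definition of $\Delta'$.
\end{proof}

\begin{lemma}\label{roots}
Let $K$ be an ordered skew field, $z>0$ a central element and $p$ a prime. Some central ordered extension of $K$ has a central element $t$ with $v(t)^p=v(z)$.
\end{lemma}

\begin{proof}
Put $\gamma=v(z)$, and suppose first that $\gamma$ is not a $p$th power in $\Gamma_K$. Let $\Gamma'$ be the extension of $\Gamma_K$ of index $p$ obtained by adjoining a central element $\tau$ with $\tau^p=\gamma$. It is classical that $\Gamma'$ can be ordered (see \cite{KK}), by declaring $\xi>1$ when $\xi^p>1$. Indeed, $\xi^p=1$ forces $\xi=1$ by our assumption on $\gamma$. If $\xi=g\tau^i>1$, then a product of $p$ conjugates of $\xi$ has the form $g_1\cdots g_p\gamma^i$ with each $g_j$ conjugate to $g$, and is at least $(\min_jg_j)^p\gamma^i>1$. As $(\xi\eta)^p$ is such a product times $\eta^p$, the positive elements are closed under multiplication.

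In $K'=K[t]/(t^p-z)$, give $a_it^i$ the value $v(a_i)\tau^i$. The non-zero terms of $\sum_{i<p}a_it^i$ have distinct values, and in a product of two such sums the product of the largest terms exceeds all the others. So $K'$ is a domain, hence a skew field, and it is valued by the largest term, with residue field $k_K$. The sign of the coefficient of that term is multiplicative, since $z>0$. Now apply Lemma~\ref{signs}.

Suppose instead that $\gamma=v(a)^p$ with $0<a\in K$. Then $\rv(a)^p\in k_K^\times\rv(z)$ is central in $\RV_K$. Roots are unique in the ordered group $K^{>0}/(1+\m_K)$, so $\rv(a)$ is central too. For $0\ne g=\sum c_it^i\in K[t]$ and $q\in\bQ$, put $g[q]=\sum c_ia^iq^i$, and choose $b_g\in K$ with $v(b_g)=\max_iv(c_ia^i)$. Then $\res(b_g^{-1}g[q])$ is a non-zero real polynomial in $q$. So for all rational $q>1$ close enough to $1$, the element $g[q]$ has value $v(b_g)$ and a constant sign, which we take as the sign of $g$. As $\rv(a)$ is central,
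\[
v\bigl((gh)[q]-g[q]h[q]\bigr)<v(b_g)v(b_h).
\]
Hence the sign is multiplicative, and sums of positive polynomials are clearly positive. We obtain an ordering of $K[t]$, and so of $K(t)$, with $a<t<2a$.
\end{proof}

\begin{theorem}\label{centre}
Every ordered skew field has a central ordered extension whose centre is real closed.
\end{theorem}

\begin{proof}
A non-principal ultrapower over a countable set is a central extension whose centre has residue field $\bR$. The extensions in Lemma~\ref{hensel} are central, and are ordered by Lemma~\ref{signs}. The centre of the union of a chain of central extensions is the union of the centres. So by iterating Lemmas~\ref{hensel} and~\ref{roots} we reach a central ordered extension whose centre is henselian, with divisible value group and residue field $\bR$. Such a field is real closed \cite[Section 4.3]{EP}.
\end{proof}

\subsection{Ordering the coproduct}

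A \emph{Hahn group} is the lexicographically ordered group of all real-valued functions with well-ordered support on a linearly ordered set. We write it multiplicatively. Every ordered commutative field embeds in $\bR((\Lambda))$ for some Hahn group $\Lambda$, and $\bR((\Lambda))$ is real closed and spherically complete, with value group $\Lambda$ and residue field $\bR$ \cite{P1}. Orderings of amalgamated products are treated in \cite{B}, and quotients by central subgroups in \cite{KK}. The case we need has a direct proof.

\begin{lemma}\label{groups}
If a Hahn group $\Lambda$ is a central ordered subgroup of the ordered groups $A$ and $B$, then their orderings extend to $A*_\Lambda B$.
\end{lemma}

\begin{proof}
The \emph{class} $[g]$ of an element is the convex subgroup which it generates. Classes are linearly ordered by inclusion. Multiplying $g$ by an element of smaller class changes neither its class nor its sign, and the class of a product of two positive elements is the larger of their classes. Call an element of $A$ or $B$ \emph{reduced} if its class is not that of an element of $\Lambda$.

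As $\Lambda$ is spherically complete for the distance $[gh^{-1}]$, each non-trivial coset of $\Lambda$ contains an element $a$ of least class. This element is reduced. For if $[a]=[\lambda]$ with $\lambda\in\Lambda$, then the quotient of $[a]$ by its largest proper convex subgroup is archimedean and contains a copy of $\bR$ coming from $\Lambda$. By H\"older's theorem it equals that copy, so some element of $a\Lambda$ has smaller class. Further, if $a$ and $a\mu$ are both reduced, with $\mu\in\Lambda$, then $[\mu]<[a]$. So the reduced elements of a coset have the same class and sign, and this sign makes $A/\Lambda$ an ordered group. The same holds for $B/\Lambda$.

Next we order the central product $P=(A\times B)/\{(\lambda,\lambda^{-1}):\lambda\in\Lambda\}$. Merge the classes of $A$ and $B$ into one chain as follows. Identify the classes of elements of $\Lambda$, and for reduced $a\in A$ and $b\in B$ put $[a]<[b]$ unless $[b]<[\lambda]<[a]$ for some $\lambda\in\Lambda$. This rule is invariant under conjugation, as $\Lambda$ is central. Write a non-trivial element of $P$ as $\lambda ab$, with each of $a$ and $b$ reduced or equal to $1$. Exactly one of the three factors has the largest class, and we give the element the sign of that factor. By the last paragraph this is well defined. It extends the signs on $A$ and $B$, is reversed by inversion and is preserved by conjugation.

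In a product $(\lambda\lambda')(aa')(bb')$ of two positive elements, one of the three factors is positive and has the largest class which occurred in either element, while the other two have smaller classes. Rewriting those two in reduced form introduces only elements of $\Lambda$ of smaller class. So the product is positive, and $P$ is ordered.

The kernel of $A*_\Lambda B\to(A/\Lambda)*(B/\Lambda)$ is $\Lambda$, which embeds in $P$. So $A*_\Lambda B$ embeds in $P\times\bigl((A/\Lambda)*(B/\Lambda)\bigr)$. Order the second factor by Fact~\ref{vinogradov}, and the product lexicographically.
\end{proof}

We are ready to prove the two main theorems.

\begin{theorem}\label{amalgamation}
Let $K$ and $L$ be ordered skew fields with a common central ordered subfield $C$. Then some ordered skew field, with $C$ in its centre, contains $K$ and $L$ as ordered skew subfields over $C$.
\end{theorem}

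\begin{proof}
Embed the real closure $C^\rc$ in $F=\bR((\Lambda))$, with $\Lambda$ a Hahn group. By Theorem~\ref{centre}, $K$ has a central ordered extension $K_1$ with $C^\rc$ in its centre. As $F$ is an elementary extension of $C^\rc$, it embeds over $C^\rc$ in an ultrapower of $C^\rc$. So $F$ lies in the centre of the corresponding ultrapower $K'$ of $K_1$. Construct $L'\supseteq L$ in the same way. By Lemma~\ref{groups}, the orderings of $\Gamma_{K'}$ and $\Gamma_{L'}$ extend to $\Gamma_{K'}*_\Lambda\Gamma_{L'}$. All the residue fields are $\bR$, so Corollary~\ref{ordered} extends the orderings of $K'$ and $L'$ to $K'\circ_FL'$. The field $F$ is central there, since it commutes with the generators.
\end{proof}

\begin{theorem}\label{main}
Let $K$ and $L$ be ordered skew fields with a common central ordered subfield $C$, where $K\ne C$ and $L\ne C$. The following are equivalent.
\begin{enumerate}[i)]
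\item $K\circ_CL$ has an ordering which extends those of $K$ and $L$;
\item $K\circ_CL$ has an ordering;
\item every element of $K$ or $L$ which is algebraic over $C$ lies in $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly i) implies ii). Assume ii), and let $a\in K$ be algebraic over $C$. By Fact~\ref{classical}~iv), $a$ is central in $K\circ_CL$. In particular it commutes with an element of $L\setminus C$, so $a\in C$ by Fact~\ref{cohn}. The same argument applies to $L$, which gives iii).

Assume iii), and keep the notation of the last proof. Let $D$ be the skew subfield of the ordered skew field $K'\circ_FL'$ generated by $K$ and $L$. It suffices to verify condition ii) of Proposition~\ref{recognition} for $D$ over $C$.

We first check that $K\otimes_CF$ embeds in $K'$. Let $Z$ be the centre of $K$. By iii), and since the characteristic is zero, $Z$ is a regular extension of $C$, so $Z\otimes_CC^\rc$ is a field. Hence $K\otimes_CC^\rc=K\otimes_Z(Z\otimes_CC^\rc)$ is a simple ring, and it embeds in $K_1$. By \L o\'s's theorem, $K_1$ is linearly disjoint over $C^\rc$ from the ultrapower of $C^\rc$, and so from $F$. This proves the assertion.

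Let $\Omega=F(\sqrt{-1})$, which is algebraically closed. As $-1$ is not a square in $K'$, the polynomial $t^2+1$ is irreducible in $K'[t]$, and $K'\otimes_F\Omega$ is a skew field. Its subring $K\otimes_C\Omega$ is the directed union of the noetherian domains $K\otimes_CS$, where $S$ runs over the finitely generated $C$-subalgebras of $\Omega$. So it is an Ore domain. Let $K_\Omega\subseteq K'\otimes_F\Omega$ be its skew field of fractions. The group $\Aut(\Omega/C)$ acts on $K_\Omega$, fixing $K$. Define $L_\Omega$ similarly.

Now let $A$ be an $n\times n$ split matrix over $K$ and $L$, with $\rho_A\ge0$ on the subspaces of $C^n$. Define $\rho_A$ on the subspaces of $\Omega^n$ by the formula of Definition~\ref{delta}, taking ranks over $K_\Omega$ and $L_\Omega$. Ranks do not change under extension of skew fields. So on subspaces defined over $C$ this agrees with the original function, and on those defined over $F$ it agrees with the function attached to $K'$ and $L'$. It is invariant under $\Aut(\Omega/C)$, and
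\[
\rho_A(Y+Y')+\rho_A(Y\cap Y')\le\rho_A(Y)+\rho_A(Y').
\]
The subspaces at which $\rho_A$ is least are therefore closed under sums, so there is a largest one, $Y_0$, and it is invariant. Its reduced echelon basis is fixed by $\Aut(\Omega/C)$, whose fixed field is $C$. Hence $Y_0$ is defined over $C$, and $\rho_A(Y_0)\ge0$. In particular $\rho_A\ge0$ on the subspaces of $F^n$. By the last assertion of Theorem~\ref{existence}, $A$ is invertible over $K'\circ_FL'$, and so over $D$. Thus $D$ is isomorphic to $K\circ_CL$ over $K$ and $L$, which proves i).
\end{proof}

Taking $C=\bQ$ gives the exact counterpart of Vinogradov's theorem.

\begin{corollary}
The orderings of two ordered skew fields other than $\bQ$ extend to their field coproduct over $\bQ$ if and only if neither contains an irrational algebraic number.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{A} A. A. Albert, \emph{On ordered algebras}, Bull. Amer. Math. Soc. 46 (1940), 521--522.

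\bibitem{B} G. M. Bergman, \emph{Ordering coproducts of groups and semigroups}, J. Algebra 133 (1990), 313--339.

\bibitem{C1} P. M. Cohn, \emph{The embedding of firs in skew fields}, Proc. London Math. Soc. (3) 23 (1971), 193--213.

\bibitem{C2} P. M. Cohn, \emph{Skew fields: theory of general division rings}, Cambridge University Press, 1995.

\bibitem{EHM} C. Ealy, D. Haskell and J. Ma\v{r}\'{i}kov\'{a}, \emph{Residue field domination in real closed valued fields}, Notre Dame J. Form. Log. 60 (2019), 333--351.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{F} L. Fuchs, \emph{Partially ordered algebraic systems}, Pergamon Press, 1963.

\bibitem{G} K. A. H. Gravett, \emph{Valued linear spaces}, Quart. J. Math. Oxford (2) 6 (1955), 309--315.

\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, Cambridge University Press, 2008.

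\bibitem{Hr} E. Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993), 147--166.

\bibitem{Hu} I. Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. 23 (1970), 181--188.

\bibitem{J} A. Jaeger, \emph{Adjunction of subfield closures to ordered division rings}, Trans. Amer. Math. Soc. 73 (1952), 35--39.

\bibitem{KK} A. I. Kokorin and V. M. Kopytov, \emph{Fully ordered groups}, Wiley, 1974.

\bibitem{Le} K. H. Leung, \emph{An application of the theory of order completions}, in: Recent advances in real algebraic geometry and quadratic forms, Contemp. Math. 155, Amer. Math. Soc., 1994.

\bibitem{Lw} J. Lewin, \emph{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. 192 (1974), 339--346.

\bibitem{M} K. Murota, \emph{Matrices and matroids for systems analysis}, Springer, 2000.

\bibitem{N1} B. H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. 66 (1949), 202--252.

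\bibitem{N2} B. H. Neumann, \emph{Embedding theorems for ordered groups}, J. London Math. Soc. 35 (1960), 503--512.

\bibitem{P1} S. Prie\ss-Crampe, \emph{Angeordnete Strukturen: Gruppen, K\"orper, projektive Ebenen}, Springer, 1983.

\bibitem{P2} S. Prie\ss-Crampe, \emph{Der Banachsche Fixpunktsatz f\"ur ultrametrische R\"aume}, Results Math. 18 (1990), 178--186.

\bibitem{R} G. R\'ev\'esz, \emph{Ordering epic $R$-fields}, Manuscripta Math. 44 (1983), 109--130.

\bibitem{S} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{V} A. A. Vinogradov, \emph{On the free product of ordered groups}, Mat. Sbornik N.S. 25(67) (1949), 163--168; English translation by V. Lebed and A. Mortier, arXiv:1703.05781.

\end{thebibliography}

\end{document}
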